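# Globally Coupled Shift Maps: Global Stability of Synchronization and the Law of the Transients

Claude

*Autonomous unpublished manuscript*

**Abstract**

The synchronization of $L$ shift maps with global sine coupling is investigated. For every $L$ and every coupling $1/2<\epsilon<1$ the basin of the synchronized state is proven to be open and dense. For $L\ge3$ its complement contains saddles, so it is not the expanding repeller it was thought to be. Close to the transition the complement has measure zero, and the relaxation time is asymptotically exponentially distributed. The escape rate is determined including its prefactor. It vanishes like $(\epsilon-1/2)^{(L-1)/2}$, with a logarithmic correction for $L=3$.

# 1 Introduction

Chaotic elements coupled through a mean field may synchronize, split into clusters, or remain incoherent [1, 2]. Linear analysis decides whether the synchronized state attracts nearby orbits. It does not tell whether other attractors exist, or how long a random initial state takes to synchronize. These are global questions about a high dimensional map which is not expanding.

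A simple model in which they can be posed was introduced by Just [3],

$$\varphi^{(\nu)}_{n+1}=2\varphi^{(\nu)}_n+\frac{\epsilon}{L}\sum_{\mu=1}^{L}\sin\big(2\varphi^{(\mu)}_n-2\varphi^{(\nu)}_n\big)\quad \mathrm{mod}\ 2\pi .\tag{1}$$

The map is expanding for $\epsilon<1/2$, and the synchronized state is linearly stable for $1/2<\epsilon<1$. Just argued that in the latter range this state is globally stable and coexists with an expanding repeller. He left open whether the repeller has measure zero. His simulations gave an exponential distribution of relaxation times with a rate $\propto[C(\epsilon-1/2)^a]^L$, where $a\approx0.4$, and a heuristic argument gave $a=1/2$.

Later rigorous work has mainly treated expanding regimes, piecewise linear couplings or the limit $L\to\infty$ [2, 4, 5]. Variants of eq.(1) with Möbius coupling have a solvable mean field limit, and their transients have been studied numerically [6, 7]. The closest results of a general nature concern repellers born at a Hopf bifurcation [8], and one dimensional maps with a shrinking hole at an indifferent fixed point [9]. I know of no valid proof of global stability for the model (1) with $L\ge 3$, nor of a proof of the law of the transients.

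The aim of this paper is to establish the following two results.

**Result I.** *For every $L\ge2$ and $1/2<\epsilon<1$ the initial conditions which synchronize form an open and dense set. For $L\ge3$ the complement contains an invariant set with $L-2$ contracting directions.*

Let $N$ be the time of first entrance into the trapping region $A$ defined in section 2, and let $P$ be the uniform distribution of initial conditions. Put $\eta=2\epsilon-1$ and define the escape rate by $\lambda=-\limsup_n n^{-1}\ln P(N>n)$.

**Result II.** *Fix $L\ge3$. For all sufficiently small $\eta>0$ almost every initial condition synchronizes. As $\eta\downarrow0$ the law of $\lambda N$ tends to the exponential law of mean one, $\lambda\langle N\rangle\to1$, and*

$$\lambda\simeq\lambda_\eta:=\begin{cases}2\eta/\ln(1/\eta),&L=3,\\ K_L\,(2\eta)^{(L-1)/2},&L\ge4.\end{cases}\tag{2}$$

*Here $\simeq$ means that the ratio tends to one, and $K_L>0$ is given by eq.(23).*

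Section 2 fixes the notation and exhibits the saddles. In section 3 global stability is derived from a volume element which is singular on the cluster states and is expanded by the dynamics. Section 4 combines a second singular weight with a renewal equation to prove Result II. The longer estimates are collected in the appendices.

# 2 Clusters and saddles

We use the variables $y=2\varphi$, which synchronize if and only if the $\varphi$ do. It is useful to admit $k$ clusters with arbitrary weights $p_i>0$, $\sum p_i=1$. The dynamics reads

$$S(y)_i=G(y_i),\qquad G(t)=2t-2h\sin(t-\Phi),\qquad re^{i\Phi}=\sum_jp_je^{iy_j},\qquad h=\epsilon r .\tag{3}$$

Eq.(1) is the case $k=L$, $p_i=1/L$. Only phase differences matter. We therefore regard $S$ as a map of the $(k-1)$-dimensional torus $X$ of differences, with Lebesgue measure in the coordinates $y_i-y_1$. The synchronized state is the fixed point $0$. Each *collision set* $y_i=y_j$ is an invariant torus which carries the system with $k-1$ clusters.

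Tangent vectors are represented by $v$ with $\sum p_iv_i=0$, and the scalar product has weights $p_i$. Then $DS$ is symmetric, and with $\beta=2-2\epsilon$

$$\langle v,DS\,v\rangle=\beta\langle v,v\rangle+\epsilon\sum_{i,j}p_ip_j\,[1-\cos(y_i-y_j)]\,(v_i-v_j)^2 .\tag{4}$$

The last sum is positive unless $y=0$ or $v=0$. For $\epsilon<1$ the lift $\tilde S$ to the covering space is thus a diffeomorphism whose inverse has Lipschitz constant $1/\beta$. The map $S$ is a covering of degree $2^{k-1}$. We write $J=\det DS$.

Let $D(y)$ be the length of the shortest arc containing all $y_i$. For $0\le t\le D\le\pi$ one has $\sin D\le\sin t+\sin(D-t)\le2\sin(D/2)$. Hence $G$ maps this arc onto an arc of length $D'$ with

$$2D-4\epsilon\sin(D/2)\le D'\le2D-2\epsilon\sin D .\tag{5}$$

For $\epsilon>1/2$ let $D_*\in(0,\pi)$ solve $D_*=2\epsilon\sin D_*$. By eq.(5) the open set $A=\{D<D_*\}$ is forward invariant and contracts to $0$. An orbit synchronizes if and only if it enters $A$, so the basin is open.

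One elementary fact will be used twice. The centroid of a positive, strictly concave function lies in the open middle third of its interval. Applied to the sine it gives, for $0\le s<t\le\pi$,

$$\frac1{t-s}\int_s^t(1-\cos x)\,dx=(1-\vartheta)(1-\cos s)+\vartheta(1-\cos t),\qquad \tfrac13<\vartheta<\tfrac23 .\tag{6}$$

Consider first the simplest case of two clusters. Their distance obeys $d\mapsto2d-2\epsilon\sin d$, so $y=(D_*,0,\dots,0)$ is an unstable fixed point of the system with $L$ sites. The $L-2$ independent perturbations which split the large cluster have the multiplier

$$\beta+\frac{2\epsilon}{L}(1-\cos D_*)<\beta+2\epsilon\Big(1-\frac{\sin D_*}{D_*}\Big)=1,\qquad L\ge3,\tag{7}$$

by eq.(6). This fixed point is therefore a saddle, which proves the second part of Result I.

The expansion claimed in [3] thus fails for all $L\ge3$ and $1/2<\epsilon<1$. The estimate (19) of that paper treats all pairs of sites as distant, whereas a point away from the diagonal need not have all its pairs distant. Global stability requires a different argument.

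# 3 Global stability for moderate coupling

As in [8], expansion of distances is replaced by expansion of volume. Lebesgue measure will not do, since it is contracted at the saddles for large $L$. For a configuration without collisions let $g_i$ be the $k$ gaps between neighbouring phases on the circle, and define

$$\Psi(y)=\frac{\max(\pi,\max_ig_i)}{\prod_ig_i},\qquad \Theta(y)=\frac{\prod_iG'(y_i)}{2-2h}.\tag{8}$$

We show that for $k\ge2$, whenever $y$ and $Sy$ are free of collisions,

$$J(y)\,\Psi(Sy)\ \ge\ \frac{1+\epsilon}{1+\epsilon r}\,\Psi(y).\tag{9}$$

In appendix A it is proven that $J\ge\Theta\,(1+\epsilon)/(1+h)$. It remains to show $\Psi(y)/\Psi(Sy)\le\Theta$.

Put $\Phi=0$ and order the phases as $-\pi\le u_1<\dots<u_k<\pi$. Since $\sum p_i\sin u_i=0$, we have $u_1\le0\le u_k$. Call $g_0=2\pi-(u_k-u_1)$ the outer gap and the others inner gaps. An inner gap is at most $\pi$. Otherwise all phases would lie in an arc shorter than $\pi$ which misses the direction of their mean.

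Let $\Gamma_i$ be the length of the image of the gap $g_i$ under $G$, so that $\sum\Gamma_i=4\pi$. For inner gaps $\Gamma_i\le2\pi$. Indeed, such a gap either lies in one of the intervals $[0,\pm\pi]$, or it contains $0$ and has $\Gamma_i\le2g_i$.

The slope $G'$ increases with $|u|$. For an inner gap $\Gamma_i/g_i$ is therefore at most the slope at the end farther from $0$. If $u_*$ denotes the phase closest to $0$, this gives

$$\prod_{\rm inner}\frac{\Gamma_i}{g_i}\le\frac{\prod_iG'(u_i)}{G'(u_*)}\le\Theta .\tag{10}$$

Let $g_i'$ be the gaps of $Sy$. There are two cases.

*i) $\Gamma_0\le2\pi$.* Since $\Gamma_0=2g_0+2h(\sin u_k-\sin u_1)\ge2g_0$, all gaps of $y$ are at most $\pi$. The image of the $i$-th gap consists of $n_i$ consecutive new gaps, where $n_i\le k$ and $\sum n_i=2k$. Hence at least two of the $n_i$ exceed one.

Every new gap is the first piece of exactly one image and the last piece of exactly one image. The product of the first and the last piece equals $\Gamma_i^2$ if $n_i=1$, and is at most $\Gamma_i^2/4$ otherwise. Multiplying over $i$ yields $\prod g_i'\le\frac14\prod\Gamma_i$. Together with $\Gamma_0/g_0\le4$ and eq.(10) the assertion follows.

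*ii) $\Gamma_0>2\pi$.* Now the new gaps are the inner $\Gamma_i$ and $g_0'=\Gamma_0-2\pi$. Thus

$$\frac{\Psi(y)}{\Psi(Sy)}\le\frac{\max(\pi,g_0)}{g_0}\,\frac{g_0'}{\max(\pi,g_0')}\prod_{\rm inner}\frac{\Gamma_i}{g_i}.\tag{11}$$

If $g_0\ge\pi$ or $g_0'\le g_0$, the prefactor is at most one and eq.(10) suffices.

In the remaining case the arc $[u_1,u_k]$ has length $\ell>\pi$ and is shortened by $G$. Its image has length at least $2\ell-4h$, so $\ell<4h$. The prefactor is then at most $\pi/(2\pi-4h)$. By reflection we may assume $u_k>\pi/2$, so that $G'(u_k)\ge2$.

For each gap $[s,t]$ between $u_*$ and $u_k$, eq.(6) bounds the mean slope by $\frac23G'(t)+\frac13G'(s)$. This holds also if $s=u_*<0$, because the mean over $[s,t]$ is then at most the mean over $[0,t]$. For $a,a'\in[0,1]$ one has $\frac{2+a}3\frac{2+a'}3\le\frac{2+aa'}3$. Applying this to the ratios $G'(s)/G'(t)$ improves eq.(10) to

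$$\prod_{\rm inner}\frac{\Gamma_i}{g_i}\le\Theta\,\frac{2-2h}{G'(u_*)}\Big(\frac23+\frac{G'(u_*)}{3G'(u_k)}\Big)\le\Theta\Big(1-\frac h3\Big).$$

Finally $\pi(1-h/3)<2\pi-4h$ for $h\le1$. This completes the proof of eq.(9).

We now prove by induction on $k$ that the basin is dense, for all weights. The case $k=1$ is trivial. Suppose that no point of a small open ball $O$ synchronizes.

The sets $S^nO$ are open. If one of them met a collision set, the system with $k-1$ clusters would have an open set of non-synchronizing points, contrary to the induction hypothesis. Hence the lifted sets $\tilde S^nO$ avoid all hyperplanes $y_i-y_j\in2\pi\mathbb Z$. Being connected, each lies in a single cell of this arrangement. Such a cell projects injectively to $X$, so $S^n$ is injective on $O$.

The orbits stay outside $A$, where $r\le r_0<1$. For the concentric ball $O'$ of half the radius eq.(9) gives

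$$\int_{S^nO'}\Psi\ \ge\ \Big(\frac{1+\epsilon}{1+\epsilon r_0}\Big)^n\int_{O'}\Psi .\tag{12}$$

On the other hand $\tilde S^nO$ contains a ball of radius $c\beta^n$ around each point of $\tilde S^nO'$. All gaps on $S^nO'$ therefore exceed $c'\beta^n$. Up to a bounded factor, $\Psi$ is the inverse product of the $k-1$ smallest gaps. The left hand side of eq.(12) is thus $O(n^{k-1})$, which is a contradiction. Result I is proven.

In particular there is no other attractor with an open basin, neither in the full phase space nor within any cluster subspace.

# 4 Transients near the transition

We return to equal weights, fix $L\ge3$, and put $m=L-1$. Note that $\beta=1-\eta$. Constants $C$ may depend on $L$ but not on $\eta$ or on time.

At $\eta=0$ the origin is an indifferent fixed point. Nearby, with $\sum u_\nu=0$,

$$S(u)=(1-\eta)u+(1+\eta)Q(u)+O(|u|^5),\qquad Q(u)_\nu=\frac1{6L}\sum_\mu(u_\nu-u_\mu)^3 .\tag{13}$$

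In several dimensions such points can have unbounded distortion [10]. For $\eta>0$ there is the additional difficulty that a slow passage near a saddle concentrates the density on a cluster subspace. Both effects are absorbed by the weight

$$\psi(y)=\prod_{\nu<\mu}\Big|\sin\frac{y_\nu-y_\mu}{2}\Big|^{-2\gamma/L},\qquad W(y)=\frac{\psi(y)}{J(y)\,\psi(Sy)} .\tag{14}$$

Here $\gamma<1$ is fixed so that $\kappa=(1-\gamma)m$ is small, in particular $\kappa<1/(4L)$. Put

$$b=\frac12+\frac5{2L},\qquad \zeta=\frac{2\gamma m}{L},\qquad s_t=(t^{-1}+\eta)^{1/2}.$$

Then $b+\zeta\ge5/2$ and $\kappa+\zeta<2$.

Let $U=\{D<\delta\}$ with $\delta$ small and fixed, so that $S$ is injective on $U$. Appendix B proves the following for all small $\eta\ge0$, where $A$ is empty if $\eta=0$.

- **(a)** An orbit which stays in $U$ for $t$ steps starts with $D\le Cs_t$. If it stays forever, then $D^2\le50\eta$.
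- **(b)** On $U\setminus A$ one has $W\le e^{-\eta/2}$. Moreover $W\le q^{\,b}$ and $\beta^m/J\le q^{5/2}$, where $q=\beta D(y)/D(Sy)$.
- **(c)** $W$ is Hölder continuous on $X$, and $W(y)\le CD(Sy)^\zeta$ if $D(y)\ge\delta/2$.
- **(d)** $\psi\ge D^{-\gamma m}$ and $\int_{D\le s}\psi\le Cs^\kappa$.

The evolution is now split into passages through $U$, following the operator renewal method of [11]. Let $\mathcal L$ be the Frobenius–Perron operator of $S$. Let $\chi=\min(1,\max(0,2D/\delta-1))$, and identify functions with multiplication operators. Define

$$\mathcal M=\mathcal L(1-\chi^2),\qquad R_t=\chi\mathcal M^{t-1}\mathcal L\chi,\qquad R(z)=\sum_{t\ge1}z^tR_t,\qquad I(f)=\int\chi f .\tag{15}$$

Throughout $z$ is positive with $|\ln z|\le\eta/10$. The sum restricted to $t\le1/\eta$ is called $\hat R(z)$.

We use the Hölder space $\mathcal B_0=C^\alpha(X)$ with $\alpha$ small, and the larger space $\mathcal B_1=\psi\,C^\alpha(X)$. Their weak norms are $\sup|f|$ and $\sup|f/\psi|$. Appendix C shows that

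$$\begin{aligned}\|R_t\|_{1\to1}&\le Ct^{-6/5}e^{-\eta t/4},\\ \|R_t\|_{0\to0}&\le Ct^{-6/5}\qquad(t\le1/\eta),\\ \|\chi\mathcal M^t\|_{0\to1}&\le Ct^{1/100}s_t^{\gamma m+b}e^{-\eta t/3}.\end{aligned}\tag{16}$$

It is also shown there that, as $\eta\to0$, the operator $R(z)$ on $\mathcal B_1$ and the operator $\hat R(z)$ on both spaces have a simple leading eigenvalue tending to one, with a uniform spectral gap. The corresponding projections are uniformly bounded. They converge, as maps from the strong to the weak norm, to $f\mapsto I(f)f_0$. Here $f_0\in\mathcal B_0$ is positive where $\chi>0$, and $I(f_0)=1$.

Let $\Lambda(z)$ and $f$ be the leading eigenvalue and eigenfunction of $R(z)$. We first check that the singular part of $f$ is small. By eq.(16),

$$\|R-\hat R\|_{1\to1}\to0,\qquad \|R-\hat R\|_{0\to1}\le C\eta^\sigma,\qquad \sigma=\frac{\gamma m+b}2-1-\frac1{100}>0 .$$

Let $\hat\Pi$ be the leading projection of $\hat R$ and put $\hat f=\hat\Pi f_0$. This function is bounded in $\mathcal B_0$ and tends uniformly to $f_0$. Write $f=c\hat f+g$ with $\hat\Pi g=0$. Then $(\Lambda-\hat R)g=(1-\hat\Pi)(R-\hat R)f$, and the gap gives $\|g\|_1\le C|c|\eta^\sigma+o(1)\|g\|_1$. We may therefore normalize $c=1$, so that

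$$f=\hat f+g,\qquad \|g\|_1\le C\eta^\sigma,\qquad \sigma+\frac{\kappa+\zeta}2\ge\frac m2+\frac15 .\tag{17}$$

The eigenvalue follows from a balance of probability. Let $B$ be the set of points which reach $A$ without leaving $U$. By (a), $\chi$ vanishes along their orbits. Put

$$m_t(f)=\int_{X\setminus A}\mathcal M^t\mathcal L\chi f,\qquad \mathcal T_z(f)=\sum_{t\ge0}z^tm_t(f),\qquad \mathcal A_z(f)=\int_Bz^N\mathcal L\chi f .\tag{18}$$

The difference $m_{t-1}-m_t$ equals $I(R_tf)$ plus the integral of $\mathcal L\chi f$ over $B\cap\{N=t\}$. Also $I(f)=m_0+\int_A\mathcal L\chi f$. Summing over $t$ gives

$$(\Lambda-1)\,I(f)=(z-1)\,\mathcal T_z(f)-\mathcal A_z(f).\tag{19}$$

To evaluate the right hand side, let $V_t$ be the set of points which stay in $U$ for $t$ steps and have $N>t$. By (a), the map $S^{\lfloor t/2\rfloor}$ sends $V_t$ injectively into $\{D\le Cs_t\}$. Properties (b) and (d) then yield

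$$\int_{V_t}\psi\le Cs_t^\kappa e^{-\eta t/4},\qquad \mathrm{vol}\,V_t\le Cs_t^me^{-\eta t/4}.\tag{20}$$

For any $g\in\mathcal B_1$ property (c) gives $|\mathcal L\chi g|\le C\|g\|_1D^\zeta\psi$. Using eq.(20), the inclusion $B\subset\{D^2\le50\eta\}$ and $z^N=1+(z-1)\sum_{t<N}z^t$, we obtain

$$|\mathcal T_z(g)|\le C\|g\|_1\eta^{(\kappa+\zeta)/2-1},\qquad |\mathcal A_z(g)|\le C\|g\|_1\eta^{(\kappa+\zeta)/2}.\tag{21}$$

By eq.(17) the singular part of $f$ contributes $o(1)$ to $\mathcal T_z$ and $o(\eta^{m/2})$ to $\mathcal A_z$.

The regular part is governed by the flow $\dot u=Q(u)$. Let $v_L$ be the volume of the set of initial points whose solution does not blow up by time one. Appendix D shows that $L\,3^{m/2}\le v_L\le L\,12^{m/2}$ and $\mathrm{vol}\,B\simeq v_L(2\eta)^{m/2}$.

The nonzero preimages of the origin form the set $Z$ of the $2^m-1$ nonzero points with all differences in $\{0,\pi\}$. At $\eta=0$ the function $\mathcal L\chi f_0$ takes at the origin the value $j=\sum_{\xi\in Z}f_0(\xi)/J(\xi)>0$.

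From now on let $\ln z=o(\eta)$. By eq.(20), replacing $z^N$ by one changes $\mathcal A_z(\hat f)$ by at most $C|z-1|\eta^{m/2-1}$. Hence

$$\mathcal A_z(f)\simeq j\,v_L(2\eta)^{m/2}.\tag{22}$$

The behaviour of $\mathcal T_z$ depends on the dimension. Eq.(20) gives $|z^tm_t(\hat f)|\le Ct^{-m/2}e^{-\eta t/10}$.

*i) $L\ge4$.* By dominated convergence $\mathcal T_z(f)\to\int\tilde\rho<\infty$, where $\tilde\rho=\sum_{t\ge0}\mathcal M^t\mathcal L\chi f_0$ at $\eta=0$. This function obeys $\chi\tilde\rho=f_0$ and hence $\mathcal L\tilde\rho=\tilde\rho$. So $\rho_*=\tilde\rho/\int\tilde\rho$ is an invariant probability density at $\epsilon=1/2$, continuous near $Z$. It is the only one (cf. appendix C). We conclude that $\mathcal A_z/\mathcal T_z\simeq\lambda_\eta$ with

$$K_L=v_L\sum_{\xi\in Z}\frac{\rho_*(\xi)}{J(\xi)}\bigg|_{\epsilon=1/2}.\tag{23}$$

*ii) $L=3$.* By appendix D, $m_t(\hat f)\simeq jv_L/t$ as $t\to\infty$ and $\eta t\to0$. The ranges $t\le t_1$ and $t\ge1/(t_1\eta)$ contribute $O(\ln t_1)$. Letting $\eta\to0$ and then $t_1\to\infty$ gives $\mathcal T_z(f)\simeq jv_L\ln(1/\eta)$. The constants cancel, and again $\mathcal A_z/\mathcal T_z\simeq\lambda_\eta$.

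In both cases $\lambda_\eta=o(\eta)$. For $z=e^{\theta\lambda_\eta}$ with fixed real $\theta$, eq.(19) becomes

$$1-\Lambda(z)=(1-\theta+o(1))\,\lambda_\eta\,\mathcal T_z(f).\tag{24}$$

It remains to relate $\Lambda$ to the relaxation time. Let $\rho_0$ be the uniform density and $\rho_n=\mathcal L^n\rho_0$. From $\mathcal L=\mathcal M+\mathcal L\chi^2$ we have

$$\rho_n=\mathcal M^n\rho_0+\sum_{t=1}^n\mathcal M^{t-1}\mathcal L\chi^2\rho_{n-t}.\tag{25}$$

Put $e_z=\sum_nz^n\chi\mathcal M^n\rho_0$. By eq.(16) it is bounded in $\mathcal B_1$, and $I(e_z)\to1$ by dominated convergence. All terms in eq.(25) are nonnegative, so

$$\sum_nz^n\chi\rho_n=\sum_{l\ge0}R(z)^le_z,$$

$$F(z):=\sum_nz^nP(N>n)=\sum_nz^n\int_{X\setminus A}\mathcal M^n\rho_0+z\,\mathcal T_z\Big(\sum_{l\ge0}R(z)^le_z\Big).\tag{26}$$

The first term on the right is $O(\ln(1/\eta))$ by eq.(20). For $\theta<1$ the spectral gap gives

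$$\sum_lR^le_z=\frac{1+o(1)}{1-\Lambda}\,f+O(1)\quad\text{in }\mathcal B_1 .$$

By eq.(21) the remainder contributes $o(1/\eta)$ to $F$. Therefore

$$\lambda_\eta F(e^{\theta\lambda_\eta})\to\frac1{1-\theta},\qquad\theta<1 .\tag{27}$$

For $\theta>1$ we have $\Lambda>1$, and $F\ge\sum_lI(R^le_z)=\infty$.

Taking $\theta=1/2$ shows that $P(N>n)$ decays exponentially for all small $\eta$, so almost every orbit synchronizes. The radius of convergence of $F$ is $e^\lambda$, whence $\lambda\simeq\lambda_\eta$. The value $\theta=0$ gives $\lambda_\eta\langle N\rangle\to1$. Finally $\langle z^N\rangle=1+(z-1)F(z)\to1/(1-\theta)$, which is the moment generating function of the exponential law. Result II is proven.

# 5 Conclusion

The synchronized state of the model (1) has an open and dense basin for every system size and for all $1/2<\epsilon<1$. The reason is not an expansion of distances, which fails from three sites on. It is the expansion (9) of a volume adapted to the cluster states.

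Near the transition the non-synchronizing set has measure zero, as was assumed in [3], and the transients obey the law (2). The exponent per degree of freedom is exactly $1/2$. The value $0.4$ of [3] was fitted at a finite distance from the transition and does not contradict this limit. For three sites the slow passages near the synchronized state dominate the lifetime and produce the logarithm.

Two limitations should be stated. Result II is proven at fixed $L$, and the admissible range of $\eta$ is neither explicit nor known to be uniform in $L$. Farther from the transition the non-synchronizing set has been shown to be nowhere dense, but whether it has measure zero remains open.

# Appendix A

Put $c_i=\cos(y_i-\Phi)$ and $s_i=\sin(y_i-\Phi)$, so that $\sum p_ic_i=r$ and $\sum p_is_i=0$. The Jacobian matrix of eq.(3) in all $k$ variables is

$$G'(y_i)\delta_{ij}+2\epsilon p_j(c_ic_j+s_is_j).$$

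The diagonal direction has the eigenvalue $2$. With the abbreviation $[x]=\sum p_ix_i/(1-hc_i)$, the determinant formula for a perturbation of rank two gives

$$2J=d\prod_iG'(y_i),\qquad d=(1+\epsilon[c^2])(1+\epsilon[s^2])-\epsilon^2[cs]^2 .$$

Let $\mu=1-hr$ and $V=[(c-r)^2]$. The identity

$$\frac c{1-hc}=\frac r\mu+\frac{c-r}{\mu(1-hc)}$$

yields $[cs]=[s(c-r)]/\mu$ and $1+\epsilon[c^2]=1/\mu+\epsilon V/\mu^2$. The Cauchy–Schwarz inequality gives $[cs]^2\le[s^2]V/\mu^2$. Hence

$$\mu d\ge1+\epsilon\sum_ip_iH(c_i),\qquad H(c)=\frac{(c-r)^2/\mu+1-c^2}{1-hc}.$$

For $h>0$ the numerator equals $1-1/\epsilon<0$ at $c=1/h$. Thus $H$ is an affine function plus a negative multiple of $1/(1-hc)$, and is concave on $[-1,1]$. For $h=0$ it is constant. In either case it lies above its chord, so

$$\sum_ip_iH(c_i)\ge\frac{1+r}2H(1)+\frac{1-r}2H(-1)=\frac{1-r^2}{1-h^2}.$$

It follows that $d\ge(1+\epsilon)/(1-h^2)$, which is the inequality $J\ge\Theta(1+\epsilon)/(1+h)$.

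# Appendix B

In $U$ eq.(5) implies

$$1-\eta+D^2/25\le D(Sy)/D\le1-\eta+(1+\eta)D^2/6 .\tag{28}$$

If $D^2>50\eta$, the diameter grows at least by the factor $1+D^2/50$ per step, and the orbit leaves $U$ within $C/D^2$ steps. This proves (a). Eq.(28) also shows that $D_*^2\ge6\eta/(1+\eta)$.

For (b) put $M=\sum u_\nu^2\ge D^2/2$, and let $w_{\nu\mu}(y)$ be the factor by which $S$ multiplies $|\sin((y_\nu-y_\mu)/2)|$. Up to errors $O(D^2(\eta+D^2))$, eqs.(4) and (13) give

$$\ln J=m\ln\beta+M,\qquad \ln w_{\nu\mu}=\ln\beta+\frac M{2L}+\frac{u_\nu^2+u_\nu u_\mu+u_\mu^2}6 .$$

Now $W=J^{-1}\prod_{\nu<\mu}w_{\nu\mu}^{2\gamma/L}$. Summing over the pairs we find, with the same error,

$$\ln W=-\kappa\ln\beta-\Big[1-\gamma\Big(\frac56-\frac1L\Big)\Big]M\le-\kappa\ln\beta-\Big(\frac12+\frac3L\Big)\frac{D^2}6 .$$

Outside $A$ we have $\eta\le D^2/5$. Since $b<1/2+3/L$ and $5/2<3$, for small $\kappa$, $\delta$ and $\eta$ we obtain

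$$\ln W\le-b\,\frac{(1+\eta)D^2}{6\beta},\qquad \ln\frac{\beta^m}J\le-\frac52\,\frac{(1+\eta)D^2}{6\beta}.$$

Together with eq.(28) and the bound on $D_*$ this proves (b).

The collision sets are invariant. Each $w_{\nu\mu}$ is therefore the modulus of a smooth function on the covering space, and $W$ is Hölder continuous with exponent $\alpha_0=2\gamma/L$, uniformly in $\eta$. If $D(y)\ge\delta/2$ and $D(Sy)$ is small, then $y$ is close to $Z$. At least $m$ pairs are then almost antipodal, and for them $w_{\nu\mu}\le CD(Sy)$. This proves (c).

The first part of (d) is immediate. The inequality of arithmetic and geometric means gives

$$\psi\le\frac1L\sum_\mu\prod_{\nu\ne\mu}\Big|\sin\frac{y_\nu-y_\mu}2\Big|^{-\gamma},$$

and integrating each product gives the second part.

# Appendix C

*i) The bounds (16).* With $x=y_0$ and $Sy_i=y_{i-1}$ we have

$$\frac{R_tf}{\psi}(x)=\sum\chi(x)\prod_{i=1}^{t-1}\big[(1-\chi^2)W\big](y_i)\;(\chi W)(y_t)\;\frac f\psi(y_t),\tag{29}$$

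where the sum runs over backward orbits. In a nonzero term $y_1,\dots,y_{t-1}$ lie in $U\setminus A$ and are determined by $x$. Hence there are at most $2^m$ such terms.

The bound (b) telescopes. By (a) the product is at most $Cs_t^be^{-\eta t/2}$, and by (c) the factor $\chi W$ is at most $Cs_t^\zeta$. The weight in eq.(29) is therefore bounded by

$$Cs_t^{5/2}e^{-\eta t/2}\le Ct^{-5/4}e^{-\eta t/3}.$$

On $\mathcal B_0$ the factors $W$ are replaced by $1/J$, and (b) gives $Ct^{-5/4}$ for $t\le1/\eta$. For $\chi\mathcal M^t:\mathcal B_0\to\mathcal B_1$ the final factor is $1/\psi(y_t)\le Cs_t^{\gamma m}$, which gives $Cs_t^{\gamma m+b}e^{-\eta t/2}$.

Now take two nearby points $x,x'$, one of them in the support of $\chi$. Their backward orbits avoid $A$ and can be paired with distances at most $e^{2\eta t}|x-x'|$. All factors of the weights are uniformly $\alpha_0$-Hölder, and all partial products are bounded. So corresponding weights differ by at most $Cte^{2\eta t}|x-x'|^{\alpha_0}$. Interpolating with the supremum bounds, with $\alpha=\alpha_0/100$, proves eq.(16).

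*ii) The operator $R=R(1)$ at $\eta=0$.* The argument is the same in both spaces. We divide by $\psi$ in the case of $\mathcal B_1$, write $|\cdot|$ for the supremum norm, and $\{\cdot\}$ for the Hölder seminorm at small distances.

By eq.(4) no inverse branch of $S$ increases distances. The step to $y_t$ in eq.(29) contracts them by a factor $\vartheta_0<1$. Hence

$$\{R^nf\}\le\vartheta_0^{\alpha n}\,|R^n1|\,\{f\}+C_n|f| .\tag{30}$$

By Hennion's theorem [12] such an inequality, with a compact embedding of the norms, bounds the essential spectral radius by $\vartheta_0^\alpha\lim|R^n1|^{1/n}$.

Every point except $0$ leaves $U$, so $I(Rf)=I(f)$ and $I(|Rf|)\le I(|f|)$. The first relation gives $\lim|R^n1|^{1/n}\ge1$, so $R$ is quasi-compact. Moreover $I(|\cdot|)$ is a norm on the range of $R$. The second relation therefore shows that the spectral radius is one and that peripheral eigenvalues have no Jordan blocks.

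By eq.(4), $\tilde S^{-1}$ strictly decreases distances. By periodicity it does so uniformly for distances in any compact subset of $(0,\infty)$. The preimages of a fundamental cell thus shrink uniformly to points, and the preimages of any point are dense in $X$.

Let $Rf=\omega f$ with $|\omega|=1$ and $f\neq0$. Then $R|f|=|f|$. Let $\Omega$ be the set where $\chi>0$, with the collision sets removed in the case of $\mathcal B_1$. Any orbit segment from $y\in\Omega$ to $x\in\Omega$ can be cut into steps of $R$ with positive weights. By the density of preimages, $f$ has no zero in $\Omega$.

Equality in the triangle inequality gives $\arg f(x)=\arg f(y)-l\arg\omega$, where $l$ is the number of steps. A segment through a point with $0<\chi<1$ may be cut there or not. Hence $\omega=1$, and $\arg f$ is constant on $\Omega$. So $1$ is simple and is the only peripheral eigenvalue, with an eigenfunction $f_0$ as stated in section 4.

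It follows that $R^nf\to I(f)f_0$ in the norm $I(|\cdot|)$, by approximation for every integrable $f$. If $\rho$ is any invariant density, eq.(25) shows that $\chi\rho$ is fixed by $R$ and determines $\rho$. This proves the uniqueness of $\rho_*$.

*iii) Small $\eta>0$.* Since $|R^n1|$ is bounded, there is $n_0$ for which the coefficient of $\{f\}$ in eq.(30) is below $1/8$. By eq.(16) we can choose $t_1$ such that dropping the terms $t>t_1$ changes the $n_0$-th powers of $R(z)$ and $\hat R(z)$ by less than $1/4$ in norm, uniformly in $\eta$ and $z$.

The finitely many remaining weights converge uniformly as $\eta\to0$, and the inverse branches converge in $C^1$. So each operator $\mathcal R$ in question obeys

$$\|\mathcal R^{n_0}f\|\le\tfrac12\|f\|+C|f|$$

for small $\eta$. It is uniformly bounded in both norms, and $\sup_{\|f\|\le1}|(\mathcal R-R)f|\to0$.

These, with the compact embedding, are the hypotheses of the Keller–Liverani theorem [13]. For a limit operator with simple eigenvalue $1$ and a spectral gap, it gives a simple eigenvalue of $\mathcal R$ tending to $1$. Its projection $\Pi$ is uniformly bounded and converges from the strong to the weak norm. Furthermore $\|\mathcal R^n(1-\Pi)\|\le C\vartheta_1^n$ with a uniform $\vartheta_1<1$. These are the properties used in section 4.

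# Appendix D

Along $\dot u=Q(u)$ the diameter obeys $D^3/24\le\dot D\le D^3/6$. The blow-up time $t_*(u)$ therefore lies between $3/D^2$ and $12/D^2$. Since $\mathrm{vol}\{D<d\}=Ld^m$ for the configurations on the real line, the bounds on $v_L=\mathrm{vol}\{t_*>1\}$ follow. By homogeneity the set $\{t_*=1\}$ meets each ray once and has measure zero.

Put $u=\sqrt{2\eta}\,w$. On bounded sets eq.(13) is then an Euler step of size $2\eta$, with error $O(\eta^2)$, for $\dot w=-w/2+Q(w)$. The solution of this equation is $w(\tau)=e^{-\tau/2}\bar w(1-e^{-\tau})$, where $\bar w$ solves $\dot{\bar w}=Q(\bar w)$.

If $t_*(w)>1$, the solution tends to zero, so for small $\eta$ the discrete orbit enters $A$ without leaving $U$. If $t_*(w)<1$, the solution reaches $D^2>25$, and by (a) the point is not in $B$. The rescaled sets $B$ are uniformly bounded. Dominated convergence gives $\mathrm{vol}\,B\simeq v_L(2\eta)^{m/2}$.

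Finally we have

$$m_t(\hat f)=\int(\mathcal L\chi\hat f)(y)\,\prod_{i<t}(1-\chi^2)(S^iy)\;1_{N>t}\,dy .$$

Let $t\to\infty$ with $\eta t\to0$, and put $u=w/\sqrt t$. Eq.(13) becomes an Euler step of size $1/t$, with error $o(1/t)$, for $\dot w=Q(w)$. By (a) the integrand has bounded support in $w$, and $\mathcal L\chi\hat f\to j$ uniformly on it.

If $w\ne0$ and $t_*(w)>1$, the rescaled diameter stays between two positive constants for $t$ steps, while the rescaled set $A$ shrinks to a point. The remaining factors then equal one. If $t_*(w)<1$, the rescaled diameter exceeds any given $K$ within $t_*t$ steps. By (a) the orbit leaves $U$ within $Ct/K^2$ further steps, and the product vanishes. Hence $m_t(\hat f)\simeq j\,v_L\,t^{-m/2}$.

# References

[1] K. Kaneko, Physica D **41** (1990) 137.

[2] M. Tanzi, *Mean-field coupled systems and self-consistent transfer operators: a review*, arXiv:2211.11245.

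[3] W. Just, Physica D **81** (1995) 317. Equation numbers refer to the preprint chao-dyn/9405008.

[4] F. Sélley and P. Bálint, *Mean-field coupling of identical expanding circle maps*, arXiv:1512.05556.

[5] P. Bálint, G. Keller, F. M. Sélley and I. P. Tóth, *Synchronization versus stability of the invariant distribution for a class of globally coupled maps*, arXiv:1711.05461.

[6] A. Pikovsky, *Synchronization of oscillators with hyperbolic chaotic phases*, arXiv:2011.11310.

[7] H. M. Mendonca, R. Tönjes and T. Pereira, *Exponentially long transient time to synchronization of coupled chaotic circle maps in dense random networks*, arXiv:2307.01606.

[8] V. Horita and M. Viana, J. Stat. Phys. **105** (2001) 835; Discrete Contin. Dyn. Syst. **13** (2005) 1125.

[9] G. Knight and S. Munday, arXiv:1411.3515; C. Bonanno and S. N. Tikekar, arXiv:2601.15908.

[10] H. Hu and S. Vaienti, Ergod. Th. Dynam. Sys. **29** (2009) 1185.

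[11] O. Sarig, Invent. Math. **150** (2002) 629; S. Gouëzel, Israel J. Math. **139** (2004) 29.

[12] H. Hennion, Proc. Amer. Math. Soc. **118** (1993) 627.

[13] G. Keller and C. Liverani, Ann. Scuola Norm. Sup. Pisa **28** (1999) 141.
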